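\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fac}[theo]{Fact}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{term}{Terminology}
\newtheorem*{mres}{The main result--One finite field is enough}
\newtheorem*{fres}{Further results}
\newtheorem*{shar}{Sharpness}
\newtheorem*{meth}{The method}
\newtheorem*{conv}{Conventions and Notation}

\theoremstyle{remark}
\newtheorem{ttt}[theo]{}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{ex}[theo]{Example}

\newlist{abc}{enumerate}{1}
\setlist[abc]{label=\textup{\alph*)},wide=0pt,itemsep=2pt}
\newlist{iii}{enumerate}{1}
\setlist[iii]{label=\textup{\roman*)},wide=0pt,itemsep=2pt}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
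\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uX}{\underline{X}}

\title[Detecting real multiplication over one finite field]{Detecting real or complex multiplication in families of $K3$ surfaces over a single finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

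\keywords{$K3$ surface, real multiplication, point counting, equidistribution}
\subjclass[2020]{14J28 primary; 14F20, 14G15, 14D05 secondary}

\begin{document}

\begin{abstract}
By a theorem of Elsenhans and Jahnel, a family of $K3$ surfaces over $\bbQ$ has real or complex multiplication if the point counts of its $\bbF_p$-rational fibres are $1$ modulo $p$, for all primes $p$ in a Chebotarev set. We prove that a single finite field $\bbF_q$ suffices when the family is non-isotrivial of generic Picard rank $\neq 18$. The characteristic may be any good prime, and $q$ need only exceed an explicit absolute constant times $\beta^2$, for $\beta$ a topological invariant of the base. The exponent $2$ cannot be lowered. We also determine when the converse holds, and we give a finite criterion for the remaining families.
\end{abstract}

\maketitle

\section{Introduction}

The transcendental part $T$ of the second rational cohomology of a projective complex $K3$ surface is an irreducible Hodge structure. Yu.\,G.\ Zarhin \cite{Za} showed that its endomorphism algebra $E$ is a totally real field or a CM field. If $E\neq\bbQ$, one speaks of real multiplication (RM) or complex multiplication (CM), respectively. The equations of a surface rarely reveal $E$, so it is useful to have tests that rely on counting points.

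A.-S.\ Elsenhans and J.\ Jahnel \cite[Theorem 1.1.a)]{EJ20} found such a test for families $\uX\to\uB$ over $\bbZ[\frac1l]$, with $\uB_\bbQ$ normal and having a rational point. Fix a conjugacy class $c$ in the Galois group of a number field that is Galois over $\bbQ$. If
\[
\#\uX_\tau(\bbF_p)\equiv 1\pmod p
\]
for every prime $p$ with $\Frob_p\in c$ and every $\tau\in\uB(\bbF_p)$, then the generic fibre has RM or CM.

The congruence says that $\uX_\tau$ is not ordinary, and the density of ordinary primes has been studied, too. F.\ Bogomolov and Yu.\,G.\ Zarhin \cite{BZ} proved that, for a $K3$ surface over a number field $k$, it equals $1$ after a finite extension of $k$. Recently, T.\ Can and Y.\ Lin \cite{CL} showed that over $k$ itself it is $1/[kE:k]$, under some assumptions on $E$ and on the monodromy. They report that W.\ Sawin has an unpublished argument for arbitrary $K3$ surfaces. As criteria for RM or CM, all these results need information at infinitely many primes. Our aim is a criterion that needs only one.

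\begin{term}
Let $k\subset\bbC$ be a number field and $B$ a smooth, geometrically connected variety over $k$. Let $f\colon X\to B$ be a family of $K3$ surfaces, i.e., a smooth and proper morphism with $K3$ fibres.
\begin{iii}
\item The symbols $T$ and $E$ refer to a very general complex fibre. We put $n:=\dim_\bbQ T\le21$, so the generic Picard rank is $22-n$. We write $E_0$ for the maximal totally real subfield of $E$. The family is \emph{non-isotrivial} if its period map is not constant.
\item A prime $\frakp$ of $k$ is \emph{good} if $f$ extends to a family $\uX\to\uB$ of $K3$ surfaces, where $\uB$ is the complement of a relative normal crossings divisor in a smooth and proper scheme over the local ring $\calO_\frakp$. We then fix such a model. All but finitely many primes are good.
\item We let $\beta$ be the least number of cells of positive dimension in a finite CW complex homotopy equivalent to $B(\bbC)$. For a curve of genus $g$ with $s\ge1$ punctures, $\beta=2g+s-1$.
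\item We regard $E$ as a subfield of $\overline k$, through its action on $H^{2,0}$. The extension $kE/k$ is Galois and unramified at the good primes, cf.\ Lemma~\ref{galois}. For $\frakp$ good and $\bbF_q$ an extension of degree $r$ of its residue field, we put $\sigma_q:=\Frob_\frakp^{\,r}\in\Gal(kE/k)$. This is well defined up to conjugation.
\end{iii}
\end{term}

\begin{mres}
Over a field that is not prime, the appropriate modulus turns out to be $q$.
\end{mres}

\begin{theo}[Criterion for RM or CM over a single finite field]\label{main}
Let $f\colon X\to B$ be a non-isotrivial family of $K3$ surfaces, $\frakp$ a good prime, and $\bbF_q$ a finite extension of its residue field such that
\[
q\ge10^{128}\beta^2 .
\]
For $\tau\in\uB(\bbF_q)$, consider the congruence
\begin{equation}\label{cong}
\#\uX_\tau(\bbF_q)\equiv1\pmod q .
\end{equation}
\begin{abc}
\item If the generic Picard rank is not $18$ and \eqref{cong} holds for all $\tau\in\uB(\bbF_q)$, then the generic fibre has real or complex multiplication.
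\item Suppose that $\dim_{E_0}T\neq4$. Then \eqref{cong} holds for all $\tau\in\uB(\bbF_q)$ if and only if $\sigma_q\neq1$.
\end{abc}
\end{theo}

\begin{coro}[The congruence determines $E$]\label{overQ}
Let $f$ be a non-isotrivial family over $\bbQ$ with $\dim_{E_0}T\ne4$. Then $E$ is Galois over $\bbQ$. A good prime $p\ge10^{128}\beta^2$ splits completely in $E$ if and only if $\#\uX_\tau(\bbF_p)\not\equiv1\pmod p$ for some $\tau\in\uB(\bbF_p)$.
\end{coro}

\begin{rems}
\begin{iii}
\item The bound depends only on the homotopy type of the base. It involves neither the degree of a polarisation nor the size of the coefficients of $f$. No condition is imposed on the size, the degree, or the ramification of $\frakp$, and $B$ need not have a rational point.
\item The implication from $\sigma_q\ne1$ to \eqref{cong} is the easy one. It holds for every $q$ and is known in substance, cf.\ \cite[Corollary 4.13]{EJ14}.
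\item Once the generic fibre is known to have RM or CM, the field $E$ acts on every complex fibre, by \cite[Theorem 1.1.b)]{EJ20}. We add nothing to that part of their theorem.
\end{iii}
\end{rems}

\begin{fres}
For $q/\beta^2$ large, \eqref{cong} holds either for all fibres or for hardly any. Thus it is enough to verify it for a fixed positive proportion of them. Moreover, if the exact point counts are used, a much smaller field will do. Write $t(\tau)$ for the trace of Frobenius on the part of $H^2(\uX_{\overline\tau},\bbQ_l(1))$ that corresponds to $T$.
\end{fres}

\begin{theo}[Zero--one law and the degree of $E$]\label{zeroone}
Let $f$ be non-isotrivial with $\dim_{E_0}T\neq4$. Let $\frakp$ be a good prime and $\bbF_q$ a finite extension of its residue field such that $\sqrt q>\beta$. Put $\delta:=\beta/(\sqrt q-\beta)$.
\begin{abc}
\item If $\sigma_q=1$, then the proportion of those $\tau\in\uB(\bbF_q)$ that satisfy \eqref{cong} is at most $2n^2(2n+1)\,\delta^{1/n^2}$.
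\item Suppose that $\sqrt q>(2n^2+1)\beta$. Then the integer nearest to
\[
\frac1{\#\uB(\bbF_q)}\sum_{\tau\in\uB(\bbF_q)}t(\tau)^2
\]
is $[E:\bbQ]$ if $\sigma_q=1$, and $0$ otherwise. In particular, it is equal to $1$ if and only if $E=\bbQ$.
\end{abc}
\end{theo}

Part b) applies even when $E\subseteq k$. For $n=6$ and $B$ a line with six punctures, as in \cite[Example 1.5]{EJ20}, its bound is $q>365^2$, which is met by $q=3^{11}$.

For isotrivial families, and in Picard rank $18$, one prime is not enough in general. A finite set of tests, however, always is. The next theorem contains \cite[Theorem 1.1.a)]{EJ20}.

\begin{theo}[Finite criterion for arbitrary families]\label{finite}
Let $\uB$ be an integral scheme of finite type over $\bbZ$ with geometrically integral generic fibre. Let $F/\bbQ$ be a finite Galois extension and $c\subseteq\Gal(F/\bbQ)$ a conjugacy class. Then there is a finite set $\Sigma$ of pairs $(p,\tau)$, with $\Frob_p\in c$ and $\tau\in\uB(\bbF_p)$, that has the following property.

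If $\uX\to\uB$ is any family of $K3$ surfaces such that $\#\uX_\tau(\bbF_p)\equiv1\pmod p$ for all $(p,\tau)\in\Sigma$, then its generic fibre has real or complex multiplication.
\end{theo}

\begin{shar}
Section~\ref{sec_ex} shows that the bound in Theorem~\ref{main} cannot be replaced by one of order $o(\beta^2)$. It also shows that part a) becomes false if the modulus $q$ is replaced by $p$, if the normal crossings condition is dropped, or if isotrivial families or those of Picard rank $18$ are admitted.

The examples for the exponent $2$ have $q=p^2$. We do not know whether the exponent can be lowered when $q$ is restricted to prime numbers. Nor do we claim that the constant $10^{128}$ is anywhere near the truth.
\end{shar}

\begin{meth}
The congruence \eqref{cong} confines $t(\tau)$ to a finite set. This observation goes back to Katz and Ogus \cite{Og} and underlies \cite{BZ,Sa,EJ20,CL}. These articles combine it with Chebotarev's theorem. We use Deligne's equidistribution theorem instead, in the effective manner of Katz and Sarnak \cite[Chapter 9]{KS}. We deduce that, on polynomials of bounded degree, the $L^2$-norms for the Frobenius classes and for the Haar measure almost agree. This is a version of the quasi-orthogonality of trace functions, cf.\ \cite{FKM}. A count of dimensions then gives the zero--one law.

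Theorem~\ref{zeroone}.b) is an instance of Katz's method of moments \cite{Ka05}. The proof of Theorem~\ref{finite} adapts an argument of Faltings \cite[proof of Satz 5]{Fa}.
\end{meth}

\begin{conv}
\begin{iii}
\item We write $p$ for the residue characteristic of $\frakp$, $\eta$ for the generic point of $B$, and put $b:=\dim B$.
\item Except in Section~\ref{sec_fin}, we fix a prime $l\ne p$ and an isomorphism $\overline\bbQ_l\cong\bbC$, and $\Frob_\tau$ denotes the geometric Frobenius.
\item The neutral component of a group $G$ is denoted by $G^0$. Haar measures on compact groups and on their cosets have total mass one.
\end{iii}
\end{conv}

\section{Algebraic monodromy groups}

In this section and the next, $f$ is non-isotrivial, $\frakp$ is good, and $\bbF_q$ is a finite extension of the residue field.

\begin{ttt}[The trace function]\label{trace}
Choose a point $s\in B(\bbC)$ that lies over $\eta$ and is Hodge generic. These conditions exclude only countably many proper analytic subsets. One has
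\[
H^2(X_s,\bbQ(1))=P\oplus T,\qquad P:=\Pic X_s\otimes\bbQ=\Pic X_{\overline\eta}\otimes\bbQ .
\]
As $\uB$ is normal, $\Gal(\overline{k(\eta)}/k(\eta))$ surjects onto $\pi_1(\uB,s)$. Hence the latter group preserves the lattice $\Pic X_s$ and acts orthogonally on $T\otimes\bbQ_l$. We put $t(\tau):=\Tr(\Frob_\tau\mid T\otimes\bbQ_l)$. The Lefschetz trace formula reads
\[
\#\uX_\tau(\bbF_q)=q^2+1+q\,\bigl(t(\tau)+\Tr(\Frob_\tau\mid P)\bigr),
\]
and the last trace is an integer. Together with the Weil conjectures, this shows that $t(\tau)\in\bbQ$ and that
\begin{equation}\label{integral}
\eqref{cong}\text{ holds for }\tau\iff t(\tau)\in\bbZ\cap[-n,n].
\end{equation}
\end{ttt}

The following lemma is close to \cite[Section 4]{EJ23}, where the normality of $kE/k$ is derived from the Hodge conjecture. Absolute Hodge cycles are sufficient for this.

\begin{lem}[The Galois action on $E$]\label{galois}
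The subfield $E\subset\overline k$ is stable under $\Gal(\overline k/k)$, and $kE/k$ is unramified at $\frakp$. The group $\pi_1(\uB,s)$ normalises $E\subset\End(T\otimes\bbQ_l)$ and acts on it through the natural homomorphism to $\Gal(kE/k)$. If $\sigma_q\neq1$, then $t(\tau)=0$ for all $\tau\in\uB(\bbF_q)$.
\end{lem}

\begin{proof}
Hodge classes on the square of a $K3$ surface are absolute Hodge \cite[Theorem 6.25 and Proposition 6.26]{DM}. Therefore $\Gal(\overline{k(\eta)}/k(\eta))$ acts on $E$ by field automorphisms, compatibly with the $l$-adic and de Rham realisations \cite[Proposition 2.9]{De82}. In the $l$-adic realisation, the action is by conjugation.

Let $\omega$ generate $H^0(X_\eta,\Omega^2)$ over $k(\eta)$. The embedding $\varepsilon\colon E\to\overline k$ is defined by $e\omega=\varepsilon(e)\omega$. Applying a Galois element $g$ to this equation, one finds $\varepsilon({}^ge)=g(\varepsilon(e))$. Hence $\varepsilon(E)$ is stable, and the action on $E$ is the natural one. It factors through $\pi_1(\uB,s)$, since the action on $T\otimes\bbQ_l$ does. So the normalisation of $\uB$ in $kE\cdot k(\eta)$ is \'etale over $\uB$. As $\uB$ is smooth and surjective over $\calO_\frakp$, the prime $\frakp$ is unramified in $kE$.

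Finally, decompose $T_\bbC=\bigoplus_\iota T_\iota$ according to the embeddings $\iota\colon E\to\bbC$. A linear automorphism that induces $\sigma$ on $E$ maps $T_\iota$ to $T_{\iota\sigma^{-1}}$. For $\sigma\ne1$, it fixes none of the summands, and its trace is zero.
\end{proof}

Let $M\subseteq\mathrm{O}(T_\bbC)$ be the Zariski closure of the image of $\pi_1(B(\bbC),s)$. By Lemma~\ref{galois}, $M$ commutes with $E$. The next lemma is known, cf.\ B.\ Moonen \cite{Mo}, where the special role of rank four appears.

\begin{lem}[The geometric monodromy group]\label{geom}
The group $M^0$ is semisimple and has no non-zero invariants in $T_\bbC$. If $\dim_{E_0}T\ne4$, then its centraliser in $\End(T_\bbC)$ is $E\otimes\bbC$.
\end{lem}

\begin{proof}
By \cite[Theorem 1]{An92}, $M^0$ is defined over $\bbQ$ and is normal in the derived group $D$ of the Hodge group of $T$. In particular, it is semisimple. It is nontrivial, because finite monodromy would make the period map constant, by the theorem of the fixed part. Its invariants thus form a proper Hodge substructure of $T$, and so they vanish.

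Put $d:=\dim_ET$. According to \cite[Theorems 2.2.1 and 2.3.1]{Za}, one has $D=\Res_{E/\bbQ}\SO(T)$ if $E$ is totally real, and $D=\Res_{E_0/\bbQ}\SU(T)$ otherwise. In the first case, $d\ge3$ by \cite[Lemma 3.2]{vG}. In the second, $d\ge2$, as $D\ne1$. Now let $\dim_{E_0}T\neq4$. This excludes $d=4$ in the first case and $d=2$ in the second. Then $D$ is almost simple over $\bbQ$, so $M^0=D$. Over $\bbC$, this is a product of groups $\SO_d$ or $\SL_d$, for $d\ge3$. The $T_\iota$ are the standard representations of the factors and, in the second case, their duals. They are irreducible and pairwise non-isomorphic, which proves the claim.
\end{proof}

Let $S$ be the spectrum of the unramified extension with residue field $\bbF_q$ of the henselisation of $\calO_\frakp$. Write $a\colon\uB_S\to S$ for the structural morphism. The generic points of the boundary divisor have characteristic zero, so every lisse sheaf is tamely ramified along it. One therefore has the following.

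\begin{fac}[Tame specialisation]\label{tame}
For a lisse sheaf $\calG$ on $\uB_S$, with coefficients in $\bbF_l$ or $\overline\bbQ_l$, the sheaves $R^ia_*\calG$ and $R^ia_!\calG$ are lisse, and their formation commutes with base change.
\end{fac}

For this, see \cite[Th.\ finitude, Appendice]{SGA45} and \cite[4.7.1]{Ka80}.

\begin{ttt}[Consequences]\label{conseq}
\begin{iii}
\item The special fibre of $\uB$ is geometrically connected. Moreover, $H^i_c(\uB_{\overline\bbF_q},\calG)$ has the same dimension as $H^i_c(B(\bbC),\calG)$. By Poincar\'e duality and cellular cohomology,
\[
\sum_{i<2b}\dim H^i_c(\uB_{\overline\bbF_q},\calG)\le\beta\rk\calG .
\]
If $\calG$ is pure of weight zero on the special fibre, then the eigenvalues of Frobenius on $H_c^i$ have absolute value at most $q^{i/2}$ \cite[Corollaire 3.3.4]{De80}. Hence the trace formula gives
\begin{equation}\label{deligne}
\Bigl|\sum_{\tau\in\uB(\bbF_q)}\Tr(\Frob_\tau\mid\calG)-\Tr(\Frob\mid H_c^{2b})\Bigr|\le\beta\,q^{b-1/2}\rk\calG .
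\end{equation}
In particular, $\#\uB(\bbF_q)\ge q^{b-1/2}(\sqrt q-\beta)$.
\item Apply Fact~\ref{tame}, for $i=0$, to the direct image of $\bbF_l$ from a finite \'etale covering. It follows that a connected covering of $\uB$ over the strict henselisation has a connected geometric generic fibre. So the sequence
\[
\pi_1(B_{\overline k},s)\longrightarrow\pi_1(\uB_S,s)\longrightarrow\Gal(\overline\bbF_q/\bbF_q)\longrightarrow1
\]
is exact.
\end{iii}
\end{ttt}

\begin{ttt}[The Frobenius coset]\label{coset}
Assume from now on that $\sqrt q>\beta$, so that $\uB(\bbF_q)\ne\emptyset$. Let $G\subseteq\mathrm{O}(T_\bbC)$ be the Zariski closure of the image of $\pi_1(\uB_S,s)$. By \ref{conseq}.ii), $M$ is normal in $G$. All the $\Frob_\tau$, for $\tau\in\uB(\bbF_q)$, lie in one coset $\gamma M$, which generates a Zariski dense subgroup of $G/M$. They are semisimple \cite[Corollaire 1.10]{De81}. Thus $G/M$ is diagonalisable and $G$ is reductive.

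Let $K$ be a maximal compact subgroup of $G$. As $M$ is normal, $K_M:=K\cap M$ is a maximal compact subgroup of $M$, and it is Zariski dense in $M$. The eigenvalues of $\Frob_\tau$ have absolute value one, so $\Frob_\tau$ is conjugate in $G$ to some $\theta_\tau\in K$. Since $G/M$ is commutative, $\theta_\tau$ belongs to
\[
Y:=K\cap\gamma M .
\]
This is a coset of $K_M$ that is stable under conjugation by $K$. We write $dy$ for its Haar measure and $\Tr$ for the trace on $T_\bbC$. Then $\Tr(\theta_\tau)=t(\tau)$.
\end{ttt}

\begin{lem}[The trace on the Frobenius coset]\label{onY}
\begin{abc}
\item The function $\Tr$ has mean zero on every connected component of $Y$.
\item If $\dim_{E_0}T\ne4$ and $\sigma_q=1$, then $\Tr$ is non-constant on every connected component of $Y$.
\item If $\dim_{E_0}T\ne4$, then $\int_Y\Tr(y)^2dy$ is $[E:\bbQ]$ for $\sigma_q=1$, and $0$ otherwise.
\end{abc}
\end{lem}

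\begin{proof}
a) A component has the form $yK_M^0$. The mean of the elements of $K_M^0$ is the projection onto the invariants of $M^0$, which is zero by Lemma~\ref{geom}.

b) By Lemma~\ref{geom} and the double centraliser theorem, $K_M^0$ spans the centraliser of $E$ in $\End(T_\bbC)$. By Lemma~\ref{galois}, this centraliser contains $y^{-1}$, for every $y\in Y$. As $\Tr(yy^{-1})\ne0$, the trace does not vanish identically on $yK_M^0$. In view of a), it is not constant there.

c) One has $T_\bbC\otimes T_\bbC\cong\End(T_\bbC)$. So the integral is the trace of any $y\in Y$ on $\End(T_\bbC)^M=E\otimes\bbC$. There, $y$ acts as a conjugate of $\sigma_q^{-1}$. A nontrivial automorphism of $E$ permutes the primitive idempotents of $E\otimes\bbC$ without fixed points.
\end{proof}

\section{A criterion for RM or CM over a single finite field}

We keep the notation of \ref{coset} and put $\delta:=\beta/(\sqrt q-\beta)$. The results of this section rest on the following proposition.

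\begin{prop}[Values of the trace at rational points]\label{values}
\begin{abc}
\item Suppose that $\delta\binom{n^2+2n+1}{2n+1}<1$ and that $t(\tau)\in\bbZ$ for all $\tau\in\uB(\bbF_q)$. Then $\Tr$ vanishes identically on $Y$.
\item Suppose that $\Tr$ is non-constant on every connected component of $Y$. Then, for every $u\in\bbC$, the proportion of those $\tau\in\uB(\bbF_q)$ with $t(\tau)=u$ is at most $2n^2\delta^{1/n^2}$.
\end{abc}
\end{prop}

Let $\mu$ be the probability measure on $Y$ obtained by averaging, over $\tau\in\uB(\bbF_q)$, the invariant probability measures on the $K$-conjugacy classes of the $\theta_\tau$. The $\mu$-integral of a class function is its mean over the $\theta_\tau$.

\begin{lem}[Effective equidistribution]\label{gap}
For every finite-dimensional unitary representation $\pi$ of $K$, the operator norm of $\int_Y\pi\,d\mu-\int_Y\pi\,dy$ is at most $\delta$.
\end{lem}

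\begin{proof}
We may assume that $\pi$ is irreducible. It extends to an algebraic representation of $G$. As $M$ is normal, either $M$ acts trivially or it has no non-zero invariants. In the first case, $\pi$ is constant on $Y$ and the two integrals agree.

In the second case, $\int_Y\pi\,dy=0$. Being a constituent of a tensor power of $T_\bbC$, the representation $\pi$ defines a lisse sheaf on $\uB_S$ that is pure of weight zero on the special fibre. By \ref{conseq}.i), its $H_c^{2b}$ has the dimension of the space of $M$-coinvariants, which is zero. Furthermore, $\int_Y\pi\,d\mu$ is a scalar, by Schur's lemma. According to \eqref{deligne}, this scalar has absolute value
\[
\frac{\bigl|\sum_\tau\Tr\pi(\theta_\tau)\bigr|}{\#\uB(\bbF_q)\dim\pi}\le\frac{\beta q^{b-1/2}}{q^{b-1/2}(\sqrt q-\beta)}=\delta . \qedhere
\]
\end{proof}

Put $m:=n^2$. Let $\calP_L$ be the space of those functions on $Y$ that are given by complex polynomials of degree at most $L$ in the $m$ matrix entries. Write $N_L:=\dim\calP_L$. Then
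\begin{equation}\label{dimbound}
N_L\le\binom{m+L}{L}\le(L+1)^m .
\end{equation}
We equip $\calP_L$ with the norm $\|\cdot\|$ of $L^2(Y,dy)$.

\begin{lem}[Comparison of norms]\label{norms}
For every $\varphi\in\calP_L$, one has
\[
\Bigl|\int_Y|\varphi|^2d\mu-\|\varphi\|^2\Bigr|\le\delta N_L\|\varphi\|^2 .
\]
\end{lem}

\begin{proof}
Let $\pi:=\bigoplus_{j=0}^LT_\bbC^{\otimes j}$, with a $K$-invariant hermitian form, and fix $y_0\in Y$. Let $\lambda$ run through the isomorphism classes of irreducible constituents of $\pi|_{K_M}$, and put $d_\lambda:=\dim\lambda$. Under $\kappa\mapsto y_0\kappa$, the space $\calP_L$ becomes the space of matrix coefficients of $\pi|_{K_M}$. By the Peter--Weyl theorem, $N_L=\sum d_\lambda^2$, and there are matrices $C_\lambda$ such that
\[
\varphi(y_0\kappa)=\sum_\lambda d_\lambda\Tr(C_\lambda\lambda(\kappa)),\qquad\|\varphi\|^2=\sum_\lambda d_\lambda\|C_\lambda\|_2^2 .
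\]
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We write $\|\cdot\|_1$ for the trace norm.

Let $A_0$ act as $d_\lambda C_\lambda$ on one copy of each $\lambda$ in $\pi$, and as zero on the orthogonal complement of these copies. For $A:=A_0\pi(y_0)^{-1}$, one has $\varphi(y)=\Tr(A\pi(y))$ on $Y$. The Cauchy--Schwarz inequality, applied twice, gives
\[
\|A\|_1=\sum_\lambda d_\lambda\|C_\lambda\|_1\le\sum_\lambda d_\lambda^{3/2}\|C_\lambda\|_2\le\sqrt{N_L}\,\|\varphi\| .
\]
Now $|\varphi(y)|^2=\Tr\bigl((A\otimes\overline A)(\pi\otimes\overline\pi)(y)\bigr)$ and $\|A\otimes\overline A\|_1=\|A\|_1^2$. The assertion follows from Lemma~\ref{gap}, applied to $\pi\otimes\overline\pi$.
\end{proof}

We also need a classical inequality for Hilbert functions.

\begin{lem}\label{hilbert}
For $L\ge1$, one has $N_L-N_{L-1}\le\frac m{L+m}N_L$.
\end{lem}

\begin{proof}
Choose a monomial order that refines the degree. The monomials of degree at most $L$ outside the initial ideal of the vanishing ideal of $Y$ form a basis of $\calP_L$. Homogenise them to a set $S_L$ of $N_L$ monomials of degree $L$ in $x_0,\ldots,x_m$. If $x^\alpha\in S_L$ and $\alpha_i>0$, then $x^\alpha/x_i\in S_{L-1}$. Therefore
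\[
LN_L=\sum_{x^\alpha\in S_L}\sum_{i=0}^m\alpha_i\le\sum_{x^\alpha\in S_{L-1}}\sum_{i=0}^m(\alpha_i+1)=(L+m)N_{L-1},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{values}]
a) Put $\varphi:=\prod_{u=-n}^n(\Tr-u)\in\calP_{2n+1}$. By assumption, $\int|\varphi|^2d\mu=0$. Moreover, $\delta N_{2n+1}<1$ by \eqref{dimbound}. Lemma~\ref{norms} thus yields $\varphi=0$. So $\Tr$ takes only finitely many values on $Y$ and is constant on each component. By Lemma~\ref{onY}.a), the constants are zero.

b) Let $Z\subset Y$ be the set on which $\Tr=u$. The proportion in question is $\mu(Z)$.\smallskip

\noindent\emph{First step.} For $L\ge1$, one has $\mu(Z)\le(1+\delta N_L)\frac m{L+m}$.

The function $\Tr-u$ is real analytic and does not vanish identically on any component. Hence multiplication by it is an injection $\calP_{L-1}\to\calP_L$. Choose an orthonormal basis $\varphi_1,\ldots,\varphi_{N_L}$ of $\calP_L$ whose first $N_{L-1}$ members span the image. These members vanish on $Z$.

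The function $\sum_i|\varphi_i|^2$ does not depend on the choice of an orthonormal basis. As translation by $K_M$ preserves $\calP_L$ and its norm, this function is constant, and integration shows that its value is $N_L$. Thus $\sum_{i>N_{L-1}}|\varphi_i|^2=N_L$ on $Z$. By Lemma~\ref{norms},
\[
N_L\,\mu(Z)\le\sum_{i>N_{L-1}}\int_Y|\varphi_i|^2d\mu\le(N_L-N_{L-1})(1+\delta N_L).
\]
Now apply Lemma~\ref{hilbert}.\smallskip

\noindent\emph{Second step.} The choice of $L$.

If $\delta^{-1/m}<2$, then the asserted bound exceeds $1$. Otherwise, put $L:=\lfloor\delta^{-1/m}\rfloor-1\ge1$. Then $\delta N_L\le1$ by \eqref{dimbound}, and $L+m\ge L+2>\delta^{-1/m}$. The first step gives $\mu(Z)\le2m\delta^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{overQ}]
We begin with b). If $\sigma_q\ne1$, then \eqref{cong} holds for all $\tau$, by Lemma~\ref{galois} and \eqref{integral}. Conversely, suppose that \eqref{cong} holds for all $\tau$. One has $\delta\le1/(10^{64}-1)$ and, as $n\le21$,
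\[
\binom{n^2+2n+1}{2n+1}\le\binom{484}{43}\le\Bigl(\frac{484\,e}{43}\Bigr)^{43}<8\cdot10^{63}.
\]
By \eqref{integral} and Proposition~\ref{values}.a), the trace vanishes on $Y$. Lemma~\ref{onY}.b) then shows that $\sigma_q\ne1$.

For a), assume that $E=\bbQ$. Then $\dim_{E_0}T=n\ne4$ and $\sigma_q=1$, which contradicts b). The corollary is the case $k=\bbQ$, $q=p$ of b), together with Lemma~\ref{galois}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeroone}]
a) By Lemma~\ref{onY}.b), Proposition~\ref{values}.b) applies. Sum its bound over the $2n+1$ values allowed by \eqref{integral}.

b) Apply Lemma~\ref{gap} to $T_\bbC\otimes T_\bbC$ and take traces. This shows that the mean of $t(\tau)^2$ differs from $\int_Y\Tr(y)^2dy$ by at most $\delta n^2<\frac12$. The integral is given by Lemma~\ref{onY}.c).
\end{proof}

\section{A finite criterion for arbitrary families}\label{sec_fin}

Here the geometric monodromy may be finite, so we use the arithmetic monodromy group. We take $l=2$. An orthogonal map has the same trace as its inverse, which allows us to work with arithmetic Frobenius elements.

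\begin{proof}[Proof of Theorem~\ref{finite}]
\emph{First step.} The construction of $\Sigma$.

After shrinking $\uB$, we may assume that it is smooth over $\bbZ$ and that $2$ and the discriminant of $F$ are invertible on it. Put $\Pi:=\pi_1(\uB,\overline\eta)$. As the generic fibre is geometrically integral, $\Pi$ surjects onto $\Gal(F/\bbQ)$. Let $U$ be the kernel.

Put $R:=\bigl(\sum_{j=0}^{45}22^j\bigr)^2$, and let $U'$ be the intersection of all open subgroups of $U$ of index at most $2^R$. There are only finitely many of these, by the Hermite--Minkowski theorem for flat schemes of finite type over $\bbZ$ \cite{HH}. So $U'$ is open and normal in $\Pi$. By Serre's version of Chebotarev's theorem, in the form \cite[Proposition 3.2.b)]{EJ20}, every conjugacy class of $\Pi/U'$ contains the Frobenius of a point defined over a prime field. Choose one such point for each class above $c$. These points form $\Sigma$.\smallskip

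\noindent\emph{Second step.} Let $\uX\to\uB$ satisfy the congruences at $\Sigma$, and let $g\in\Pi$ lie above $c$. Then the trace on $H:=H^2(X_{\overline\eta},\bbZ_2(1))$ takes only values in $\bbZ\cap[-22,22]$ on $gU$.

Let $\pi$ be the representation of $\Pi$ on $\bigoplus_{j=0}^{45}H^{\otimes j}$, and let $A$ be the $\bbZ_2$-span of $\pi(U)$. This is an algebra of rank at most $R$. Hence the kernel of $U\to(A/2A)^*$ contains $U'$.

By construction, the cosets of $U'$ in $gU$ have representatives $g_1,\ldots,g_r$ that are conjugate to Frobenius elements of points in $\Sigma$. For $u\in U'$, one has $\pi(g_iu)\in\pi(g_i)+2\pi(g)A$. By Nakayama's lemma, the $\pi(g_i)$ generate the $\bbZ_2$-module $\pi(g)A$.

The function $h\mapsto\prod_{v=-22}^{22}(\Tr(h\mid H)-v)$ is linear in $\pi(h)$, since $\Tr(h\mid H)^j=\Tr(h\mid H^{\otimes j})$. It vanishes at the $g_i$, by the trace formula as in \ref{trace}. Hence it vanishes on $gU$.\smallskip

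\noindent\emph{Third step.} Conclusion.

Assume that $E=\bbQ$. Then $n\ge3$, because Picard rank $20$ forces CM. By the Mumford--Tate conjecture for $K3$ surfaces \cite{Ta,An96} and \cite{Za}, the Zariski closure of the image of $U$ has neutral component $\SO(T\otimes\overline\bbQ_2)$, which acts trivially on the algebraic classes. By the second step, $h\mapsto\Tr(gh\mid T\otimes\overline\bbQ_2)$ is constant on this connected group. But $\SO_n$ acts irreducibly for $n\ge3$, so the arguments for Lemma~\ref{onY}.a) and b) show that this function is not constant. This is a contradiction.
\end{proof}

\section{Explicit families showing sharpness}\label{sec_ex}

Let $C_\lambda$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$. The Kummer surfaces $\Kum(C_\lambda\times C_\lambda)$ form a non-isotrivial family over $\uB_0:=\Spec\bbZ[\frac12,\lambda,\frac1{\lambda(\lambda-1)}]$. Here $T=\Sym^2H^1(C_\lambda)(1)$, so the generic Picard rank is $19$ and $E=\bbQ$. The same is true of every pull-back along a dominant morphism.

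If $a$ is the trace of Frobenius of $C_\lambda$ over $\bbF_q$, then $t(\lambda)=a^2/q-1$. Thus \eqref{cong} holds exactly when $C_\lambda$ is supersingular. For $p$ odd, there are $(p-1)/2$ supersingular values of $\lambda$. They all lie in $\bbF_{p^2}$, and for each of them the Frobenius over $\bbF_{p^2}$ is multiplication by $\pm p$ \cite[Proposition 2.2]{AT}. For $p\equiv3\pmod4$, one of them is $\lambda=-1$.

\begin{ex}[The exponent $2$ is optimal]\label{ex_all}
For every prime $p\equiv3\pmod4$, there is a non-isotrivial family over $\bbQ(i)$, of generic Picard rank $19$ and with $E=\bbQ$, such that $p$ is good, \eqref{cong} holds for all $\tau\in\uB(\bbF_{p^2})$, and $\beta=2p-2$. In particular, $q=p^2>\beta^2/4$.
\end{ex}

\begin{proof}
Choose $v\in\bbZ[i]$ that is a non-square modulo $p$. Let $\uB$ be the affine curve $w^2=v(\lambda^p-\lambda)$ over $\bbZ[i]_{(p)}$, with $(\lambda^p-\lambda)/(\lambda+1)$ inverted. It is obtained from a smooth and proper curve of genus $(p-1)/2$ by removing an \'etale divisor of degree $p$. So $\beta=2p-2$. Pull back the Kummer family along $\uB\to\uB_0$.

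For $\lambda\in\bbF_{p^2}$, the element $\lambda^p-\lambda$ lies in $i\bbF_p$ and is therefore a square in $\bbF_{p^2}$. Hence every $\bbF_{p^2}$-rational point has $w=0$. The only such point on $\uB$ lies over $\lambda=-1$, which is supersingular.
\end{proof}

The base in Example~\ref{ex_all} has just one rational point over $\bbF_q$. The next example shows that the order $\beta^2$ is also needed in the zero--one law, for bases with many points. It uses Ihara's observation \cite{Ih} that supersingular points abound on modular curves over $\bbF_{p^2}$.

\begin{ex}[Most fibres satisfy the congruence]\label{ex_most}
Let $A\ge2$ be an integer, $p$ an odd prime, and $q=p^2$. There is a non-isotrivial family over $\bbQ$, of generic Picard rank $19$ and with $E=\bbQ$, such that $p$ is good, $Ap<\beta\le3A\sqrt q$, and \eqref{cong} holds for a proportion of at least $1-6/A$ of the points of $\uB(\bbF_q)$.
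\end{ex}

\begin{proof}
Choose a prime $N$ with $Ap<N<2Ap$. Let $\uB$ be the finite \'etale covering of degree $N+1$ of $\uB_0\otimes\bbZ_{(p)}$ that parametrises the subgroups of order $N$ of $C_\lambda$. It is geometrically connected, since the monodromy on $C_\lambda[N]$ is $\SL_2(\bbF_N)$. By Abhyankar's lemma, $p$ is good. The Euler characteristic of $B(\bbC)$ is $-(N+1)$, so $\beta=N+2$.

All $(N+1)(p-1)/2$ supersingular points are $\bbF_q$-rational. For ordinary $\lambda\in\bbF_q$, one has $0<|a^2-4q|\le4q<N^2$. So $N^2$ does not divide $a^2-4q$, and Frobenius is not a scalar on $C_\lambda[N]$. It therefore preserves at most two subgroups of order $N$. Altogether, there are at most $2q$ ordinary points in $\uB(\bbF_q)$. Their proportion is at most $4p^2/((N+1)(p-1))<6/A$.
\end{proof}

It would be natural to hope that a good prime at which \emph{all} closed fibres are non-ordinary is always enough. This is false.

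\begin{ex}[The modulus $q$ cannot be replaced by $p$]\label{ex_mod}
There is a non-isotrivial family, of generic Picard rank $1$ and with $E=\bbQ$, that has a good prime above $3$ at which $\#\uX_\tau(\bbF_q)\equiv1\pmod3$ for all $q$ and all $\tau\in\uB(\bbF_q)$.
\end{ex}

\begin{proof}
In characteristic $3$, let $\Lambda\subset\Pb^{27}$ be the hyperplane of those ternary sextics $F$ in which $x^2y^2z^2$ does not occur. For $q=3^r$, the number of points on the double plane $w^2=F$ is congruent modulo $3$ to $1\pm h$, where $h$ is the coefficient of $(xyz)^{q-1}$ in $F^{(q-1)/2}=F\cdot F^3\cdots F^{3^{r-1}}$. A monomial of the first factor can contribute to $h$ only if all its exponents are $2$ modulo $3$. So $h=0$ for $F\in\Lambda$.

Let $\Delta$ be the discriminant hypersurface, which has degree $75$. At a sextic whose only singularity is one ordinary node, $\Delta$ is smooth, and its tangent hyperplane consists of the sextics through the node \cite{Dem}, \cite[Expos\'e XVII]{SGA7}. This hyperplane is not $\Lambda$, since $x^6,y^6,z^6\in\Lambda$. Every other singular sextic has two singular points or a degenerate one. These two conditions define irreducible loci of dimension at most $25$. Both contain $x^2y^2z^2$, so they meet $\Lambda$ in dimension at most $24$. Hence a general line in $\Lambda$ meets $\Delta$ in $75$ distinct points.

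Take such a line, defined over a finite field and spanned by $F_0$ and a smooth sextic $F_1$. Lift $F_0$ and $F_1$ to the local ring of a suitable number field at a prime $\frakp$ above $3$. Consider the family $w^2=F_0+uF_1$ over the complement of the discriminant in the affine $u$-line. The discriminant is separable of degree $75$ modulo $\frakp$, so $\frakp$ is good.

Over $\bbC$, the pencil is transversal to $\Delta$. By Zariski's theorem on fundamental groups, it has, up to sign, the same monodromy as the family of all smooth double planes. The latter dominates the moduli space of $K3$ surfaces of degree two, so its monodromy is of finite index in the orthogonal group of the primitive lattice. Thus $M^0=\SO_{21}$, whence $n=21$ and $E=\bbQ$.
\end{proof}

\begin{ex}[The remaining hypotheses]
\begin{iii}
\item (Normal crossings.) Let $p\equiv3\pmod4$. Substitute $\lambda=pu-1$ in the Kummer family, over $\uB:=\Spec\bbZ_{(p)}[u,\frac1{\lambda(\lambda-1)}]$. This base is smooth over $\bbZ_{(p)}$, the family is non-isotrivial with $E=\bbQ$, and $\beta=2$. All fibres in characteristic $p$ are equal to $\Kum(C_{-1}\times C_{-1})$, so \eqref{cong} holds for all $\tau$ and all powers $q$ of $p$. The prime is not good, as the three punctures collide.
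\item (Picard rank $18$.) Let $C$ be an elliptic curve over $\bbQ$ without CM. The family $\Kum(C_\lambda\times C)$ is non-isotrivial with $\beta=2$. It has $T=H^1(C_\lambda)\otimes H^1(C)(1)$ and $E=\bbQ$. By N.\ Elkies \cite{El}, there are infinitely many primes $p$ at which the Frobenius trace of $C$ is zero. At each of these that is good, $t(\tau)=0$ for all $\tau\in\uB(\bbF_p)$.
\item (Isotrivial families.) For the constant family $\Kum(C\times C)$, one has $E=\bbQ$, and $t(\tau)=-1$ at the same primes.
\end{iii}
\end{ex}

\begin{rem}
For $q=p$ prime, delete from $\uB_0\otimes\bbZ_{(p)}$ one section through each ordinary $\bbF_p$-rational point. The resulting family has $p/2<\beta\le p$ and $E=\bbQ$, and \eqref{cong} holds at all remaining $\bbF_p$-rational points. So the correct bound over prime fields is at least linear and at most quadratic in $\beta$.
\end{rem}

\begin{thebibliography}{SGA4$\frac12$}

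\bibitem[An92]{An92} Y.\ Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992), 1--24.

\bibitem[An96]{An96} Y.\ Andr\'e, On the Shafarevich and Tate conjectures for hyperk\"ahler varieties, \emph{Math.\ Ann.} 305 (1996), 205--248.

\bibitem[AT]{AT} R.\ Auer and J.\ Top, Legendre elliptic curves over finite fields, \emph{J.\ Number Theory} 95 (2002), 303--312.

\bibitem[BZ]{BZ} F.\,A.\ Bogomolov and Yu.\,G.\ Zarhin, Ordinary reduction of $K3$ surfaces, \emph{Cent.\ Eur.\ J.\ Math.} 7 (2009), 206--213.

\bibitem[CL]{CL} T.\ Can and Y.\ Lin, Density of $\mu$-ordinary primes for $K3$ surfaces, arXiv:2609.34093.

\bibitem[De80]{De80} P.\ Deligne, La conjecture de Weil II, \emph{Publ.\ Math.\ IH\'ES} 52 (1980), 137--252.

\bibitem[De81]{De81} P.\ Deligne, Rel\`evement des surfaces $K3$ en caract\'eristique nulle, in: Lecture Notes in Math.\ 868, Springer, 1981, 58--79.

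\bibitem[De82]{De82} P.\ Deligne, Hodge cycles on abelian varieties, in: Lecture Notes in Math.\ 900, Springer, 1982, 9--100.

\bibitem[DM]{DM} P.\ Deligne and J.\,S.\ Milne, Tannakian categories, in: Lecture Notes in Math.\ 900, Springer, 1982, 101--228.

\bibitem[Dem]{Dem} M.\ Demazure, R\'esultant, discriminant, \emph{Enseign.\ Math.} 58 (2012), 333--373.

\bibitem[El]{El} N.\,D.\ Elkies, The existence of infinitely many supersingular primes for every elliptic curve over $\bbQ$, \emph{Invent.\ Math.} 89 (1987), 561--567.

\bibitem[EJ14]{EJ14} A.-S.\ Elsenhans and J.\ Jahnel, Examples of $K3$ surfaces with real multiplication, \emph{LMS J.\ Comput.\ Math.} 17 (2014), suppl.\ A, 14--35.

\bibitem[EJ20]{EJ20} A.-S.\ Elsenhans and J.\ Jahnel, Explicit families of $K3$ surfaces having real multiplication, arXiv:2002.00233.

\bibitem[EJ23]{EJ23} A.-S.\ Elsenhans and J.\ Jahnel, On the component group of the algebraic monodromy group of a $K3$ surface, arXiv:2304.07585.

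\bibitem[Fa]{Fa} G.\ Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent.\ Math.} 73 (1983), 349--366.

\bibitem[FKM]{FKM} \'E.\ Fouvry, E.\ Kowalski, and Ph.\ Michel, Counting sheaves using spherical codes, \emph{Math.\ Res.\ Lett.} 20 (2013), 305--323.

\bibitem[vG]{vG} B.\ van Geemen, Real multiplication on $K3$ surfaces and Kuga--Satake varieties, \emph{Michigan Math.\ J.} 56 (2008), 375--399.

\bibitem[HH]{HH} S.\ Harada and T.\ Hiranouchi, Smallness of fundamental groups for arithmetic schemes, \emph{J.\ Number Theory} 129 (2009), 2702--2712.

\bibitem[Ih]{Ih} Y.\ Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J.\ Fac.\ Sci.\ Univ.\ Tokyo} 28 (1981), 721--724.

\bibitem[Ka80]{Ka80} N.\,M.\ Katz, \emph{Sommes exponentielles}, Ast\'erisque 79, 1980.

\bibitem[Ka05]{Ka05} N.\,M.\ Katz, \emph{Moments, monodromy, and perversity}, Ann.\ of Math.\ Studies 159, Princeton University Press, 2005.

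\bibitem[KS]{KS} N.\,M.\ Katz and P.\ Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, AMS Colloquium Publications 45, 1999.

\bibitem[Mo]{Mo} B.\ Moonen, On the Tate and Mumford--Tate conjectures in codimension $1$ for varieties with $h^{2,0}=1$, \emph{Duke Math.\ J.} 166 (2017), 739--799.

\bibitem[Og]{Og} A.\ Ogus, Hodge cycles and crystalline cohomology, in: Lecture Notes in Math.\ 900, Springer, 1982, 357--414.

\bibitem[Sa]{Sa} W.\ Sawin, Ordinary primes for abelian surfaces, \emph{C.\ R.\ Math.\ Acad.\ Sci.\ Paris} 354 (2016), 566--568.

\bibitem[SGA4$\frac12$]{SGA45} P.\ Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math.\ 569, Springer, 1977.

\bibitem[SGA7]{SGA7} P.\ Deligne and N.\,M.\ Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math.\ 340, Springer, 1973.

\bibitem[Ta]{Ta} S.\,G.\ Tankeev, Surfaces of type $K3$ over number fields and the Mumford--Tate conjecture I, II, \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} 54 (1990), 846--861, and \emph{Izv.\ Ross.\ Akad.\ Nauk Ser.\ Mat.} 59 (1995), 179--206.

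\bibitem[Za]{Za} Yu.\,G.\ Zarhin, Hodge groups of $K3$ surfaces, \emph{J.\ Reine Angew.\ Math.} 341 (1983), 193--220.

\end{thebibliography}

\end{document}
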